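\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\Gamma_{\mathrm{ren}}}

\title{Noncommutative Induced Gauge Theory\\ in Arbitrary Backgrounds and at Strong Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-loop gauge action induced by a complex scalar field with
harmonic term on Moyal space. In every even dimension, and around every
hermitian gauge potential in the Moyal algebra, we obtain all heat
coefficients as explicit sums over chord diagrams in the covariant
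coordinates. The remainder is bounded with constants independent of the gauge
field. This gives access to the finite part of the action, whose large-mass and
strong-field asymptotics are determined. In four dimensions, the renormalised
action tends to $+\infty$ on every finite-dimensional space of fluctuations if
the oscillator parameter obeys $|\Omega-\Omega^{-1}|<2^{5/4}$, and it tends to
$-\infty$ along an explicit ray if $|\Omega-\Omega^{-1}|>2^{5/4}$. We also
show that a one-loop vacuum with bounded derivatives must have bounded
covariant coordinates.
\end{abstract}

\section{Introduction.}

Field theories on Moyal space (see \cite{DN,HMW} for reviews) generically
suffer from the mixing of ultraviolet and infrared singularities \cite{MRS}.
For the $\varphi^4$-model, Grosse and Wulkenhaar removed this obstruction by
adding a harmonic term with a dimensionless parameter $\Omega$ \cite{GW}. The
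search for a gauge analogue of this term led de Goursac, Wallet and Wulkenhaar
\cite{GWW}, and independently Grosse and Wohlgenannt \cite{GWo}, to couple the
scalar field to an external potential $A_\mu$ and to integrate it out. They
computed the divergent part of the resulting action in four dimensions. It
belongs to the family
\begin{equation}
S=\int d^4x\Big(\frac{\alpha}{4g^2}F_{\mu\nu}\star F_{\mu\nu}
+\frac{\Omega'}{4g^2}\{\cA_\mu,\cA_\nu\}_\star^2
+\frac{\kappa}{2}\cA_\mu\star\cA_\mu\Big),\label{eq:class}
\end{equation}
where $\cA_\mu$ are the covariant coordinates, and this family was conjectured
in \cite{GWW} to contain renormalisable theories.

Terms of the same type were later obtained from a spectral action \cite{GW8}.
That calculation was made rigorous by Gayral and Wulkenhaar \cite{GaW}, who
allow any invertible noncommutativity matrix and compute the non-vanishing
orders of the four-dimensional heat trace for Schwartz potentials. All these
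works expand around $A_\mu=0$, which does not solve the field equation of
\eqref{eq:class} in general. Symmetric solutions were constructed in
\cite{vac}, and fluctuations around one of them were studied in \cite{MVW}.
They are far from $A_\mu=0$, so that the existing heat expansions do not apply
to them. To our knowledge, the higher heat coefficients of the gauge model and
the behaviour of the finite part of its effective action have not been
determined either.

The present paper addresses these questions for all $\Omega>0$, all even
dimensions and all invertible noncommutativity matrices. The background is an
arbitrary hermitian potential in the Moyal algebra, with no condition of decay,
smallness or ellipticity. We obtain the heat expansion to all orders in closed
form, \eqref{eq:W} and \eqref{eq:main}. For bounded covariant coordinates it
comes from an exact convergent series, \eqref{eq:exact}. The action of
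\cite{GWW} is given by the first two coefficients, and we also make the third
one explicit. We then prove the strong-field law \eqref{eq:strong} for the
finite part. It yields a critical value of $\Omega$ for stability, and the
estimate behind it restricts the possible vacua.

The method combines known tools. We expand around the oscillator that acts by
right multiplication and average over it exactly. This is close in spirit to
the worldline formalism \cite{Sch}, applied to scalar backgrounds of the
Grosse-Wulkenhaar model by Franchino Vi\~nas and Pisani \cite{FP}. Induced
actions for a Dirac operator without harmonic term were written as matrix
models, order by order, by Blaschke, Steinacker and Wohlgenannt \cite{BSW}. Our
estimates rest on the diamagnetic inequality \cite{Sim,HSU}. The observation
that makes it useful here is that the kinetic operator is a Schr\"odinger
operator in \emph{half} the dimension, in which the whole gauge field enters
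through constant operator-valued coefficients.

In section 2 we describe the model in operator language and prove the basic
bound. Section 3 contains the heat expansion and the analysis of the finite
part. The results and their limits are discussed in section 4.

\section{Scalar models in an arbitrary gauge background.}

\subsection{The Moyal algebra as an algebra of operators.}

Let $D=2d$ and $[x_\mu,x_\nu]_\star=i\Theta_{\mu\nu}$, with $\Theta$ real,
skew-symmetric and invertible. We set $B=\Theta^{-1}$ and
$\widetilde x=2Bx$, and we write $\pm ib_1,\dots,\pm ib_d$, with $b_j>0$, for
the eigenvalues of $B$. The Schwartz space of $\mathbb R^D$ is denoted by
$\cS$, and its algebra of two-sided $\star$-multipliers, the Moyal algebra, by
$\cM$. The symbol $\star$ is omitted in products of elements of $\cM$.

We use the following properties of the Weyl correspondence \cite{GBV}. It
identifies $L^2(\mathbb R^D)$ with $\fh\otimes\fh$, where
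$\fh=L^2(\mathbb R^d)$. Left multiplications act on the first factor and right
multiplications on the second. Hermitian elements of $\cM$ become symmetric
operators mapping $\cS(\mathbb R^d)$ continuously into itself. The ideal $\cS$
consists of trace class operators, the trace norm $\|\cdot\|_1$ is continuous
on it, and
\begin{equation}
\int d^Dx\,f=\frac{(2\pi)^d}{b_1\cdots b_d}\,\tr f,\qquad
\int d^Dx\,[f,g]=0\qquad(f\in\cS,\ g\in\cM).\label{eq:trace}
\end{equation}
The trace on $\fh\otimes\fh$ is denoted by $\Tr$, and the Hilbert-Schmidt norm
by $\|\cdot\|_2$.

The operators $R_\mu\phi=\frac12\phi\star\widetilde x_\mu$ satisfy
$[R_\mu,R_\nu]=iB_{\mu\nu}$. After an orthogonal change of coordinates they are
$R_{2j-1}=q_j$ and $R_{2j}=p_j=-ib_j\partial/\partial q_j$. Thus
$R^2=R_\mu R_\mu$ is a harmonic oscillator, with partition function
$Z(\tau)=\prod_j(2\sinh\tau b_j)^{-1}$. By \eqref{eq:trace},
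\begin{equation}
Z(\tau)\tr f=\frac{\zeta(\tau)}{(4\pi\tau)^d}\int d^Dx\,f,\qquad
\zeta(\tau)=\prod_{j=1}^d\frac{\tau b_j}{\sinh\tau b_j}.\label{eq:Z}
\end{equation}
Put $\Lambda=(R^2)^{1/2}$. We recall \cite{Shu} that $Q(R)\Lambda^{-r}$ is
bounded for every polynomial $Q$ of degree $r$, and that
\begin{equation}
\|\Lambda^l\psi\|\le C_l\big(\|\psi\|+\||q|^l\psi\|+\||p|^l\psi\|\big),
\qquad l\in\mathbb N.\label{eq:shubin}
\end{equation}
The number of eigenvalues of $R^2$ below $E$ is $O(E^d)$.

\subsection{The minimally coupled operator.}

The covariant coordinates are $\cA_\mu=A_\mu+\frac12\widetilde x_\mu$. A
\emph{background} is any $D$-tuple of hermitian elements $\cA_\mu\in\cM$, and a
\emph{fluctuation} is a $D$-tuple of hermitian elements $a_\mu\in\cS$. We set
\begin{equation}
K=\cA_\mu\cA_\mu,\qquad
\cF_{\mu\nu}=-i[\cA_\mu,\cA_\nu]=F_{\mu\nu}-B_{\mu\nu},\qquad
D_\mu f=-i[\cA_\mu,f],
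\end{equation}
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu]$.

With the minimal coupling of \cite{GWW}, the quadratic part of the scalar
action is
\begin{equation}
\int d^Dx\,\big(|\partial_\mu\phi-iA_\mu\star\phi|^2
+\Omega^2|\widetilde x_\mu\phi+A_\mu\star\phi|^2+m^2|\phi|^2\big),
\end{equation}
in which $\widetilde x_\mu\phi$ is a pointwise product. We assume $\Omega>0$
and $m>0$. The first two expressions inside the moduli are
$-i(\cA_\mu-R_\mu)\phi$ and $(\cA_\mu+R_\mu)\phi$. The kinetic operator is
therefore $H=(1+\Omega^2)(h+\bar m^2)$, where
\begin{gather}
h=R^2+V,\qquad V=K\otimes1-2\rho\,\cA_\mu\otimes R_\mu,\label{eq:h}\\
\rho=\frac{1-\Omega^2}{1+\Omega^2},\qquad
\sigma=1-\rho^2=\frac{4\Omega^2}{(1+\Omega^2)^2},\qquad
\bar m^2=\frac{m^2}{1+\Omega^2}.
\end{gather}
On $\cS$ one has
\begin{equation}
h=(\cA_\mu-\rho R_\mu)^2+\sigma R^2\ \ge\ \sigma R^2,\label{eq:lower}
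\end{equation}
and we define $h$ as the Friedrichs extension. A gauge transformation
$\cA_\mu\mapsto g\cA_\mu g^\dag$, with $g$ unitary in $\cM$, conjugates $h$ by
$g\otimes 1$.

From now on $C$ and $c$ denote positive constants that may depend on $\Theta$,
$\Omega$, $m$ and the polynomials or orders of expansion involved. Unless
stated otherwise, \emph{they do not depend on the gauge field}.

\subsection{A diamagnetic bound.}

For a general background $e^{-uh}$ need not be compact. We show that it becomes
trace class after localisation in the first factor. More precisely, \emph{for
every background, every trace class operator $f$ on $\fh$ and every polynomial
$Q$ of degree $r$,}
\begin{equation}
\big\|\big(f\otimes Q(R)e^{-vR^2}\big)\,e^{-uh}\big\|_1
\le C\,\|f\|_1\,(u+v)^{-d-r/2},\qquad u,v\ge0,\quad 0<u+v\le1.
\label{eq:key}
\end{equation}

Let $P$ be the projector onto the span of the first $n$ Hermite functions in
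the first factor, and put $M_\mu=P\cA_\mu P$. The restriction of the quadratic
form of $h$ to $P\fh\otimes\cS(\mathbb R^d)$ defines a matrix Schr\"odinger
operator
\begin{equation}
h_P=R^2-2\rho M_\mu R_\mu+PKP=\sum_{j=1}^d(p_j-\rho M_{2j})^2+U(q).
\end{equation}
It is a first-order perturbation of the oscillator, and so is essentially
self-adjoint on Schwartz functions. Since $PKP\ge M_\mu M_\mu$, we have
\begin{equation}
U(q)\ \ge\ \sum_j(M_{2j-1}-\rho q_j)^2+\sigma q^2\ \ge\ \sigma q^2 .
\end{equation}
Moreover $p_j-\rho M_{2j}$ is conjugate to $p_j$ by the unitary matrix function
$e^{i\rho q_jM_{2j}/b_j}$. Denoting by $|\psi|(q)$ the norm of $\psi(q)$ in
$P\fh$, we obtain the pointwise inequalities
\[
|e^{-u(p_j-\rho M_{2j})^2}\psi|\le e^{-up_j^2}|\psi|,\qquad
|e^{-uU}\psi|\le e^{-u\sigma q^2}|\psi|.
\]
The Trotter formula and the Cauchy-Schwarz inequality now give
\begin{equation}
|e^{-uh_P}\psi|(q)\le\big(e^{-u(p^2+\sigma q^2)}|\psi|\big)(q)
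\le G_u(q)^{1/2}\,\|\psi\| .\label{eq:dia}
\end{equation}
Here $G_u$ is the diagonal of the Mehler kernel of $e^{-2u(p^2+\sigma q^2)}$,
so that $G_u(q)\le Cu^{-d/2}e^{-cuq^2}$ for $0<u\le1$. By continuity,
\eqref{eq:dia} holds at every $q$.

Fix a unit vector $e\in\fh$. The linear form
$\psi\mapsto\langle e,(e^{-uh_P}P\psi)(q)\rangle$ has norm at most
$G_u(q)^{1/2}$. Summing over an orthonormal basis of vectors $\psi$ and
integrating over $q$, we get
\[
\big\|(\langle e|\otimes|q|^l)\,e^{-uh_P}P\big\|_2^2
\le\int d^dq\,|q|^{2l}G_u(q)\le Cu^{-d-l}.
\]
The Fourier transformation $(q,p)\mapsto(p,-q)$ preserves the form of $h_P$, so
the same bound holds for $|p|^l$. By \eqref{eq:shubin} it holds for
$\Lambda^l$.

We now let $n\to\infty$. The union of the spaces $P\fh\otimes\cS(\mathbb R^d)$
is dense in $\cS$ for the Schwartz topology, hence is a form core for $h$. The
vector $(1+h_P)^{-1}P\phi$ is the orthogonal projection of $(1+h)^{-1}\phi$,
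for the form $1+h$, onto the form domain of $h_P$. Therefore
$(1+h_P)^{-1}P\to(1+h)^{-1}$ strongly, and the continuous functional calculus
gives $e^{-uh_P}P\to e^{-uh}$ strongly. With
$\Lambda\eta_\alpha=\Lambda_\alpha\eta_\alpha$ an orthonormal eigenbasis,
Fatou's lemma yields
\begin{equation}
\big\|(\langle e|\otimes\Lambda^l)e^{-uh}\big\|_2^2
=\sum_\alpha\Lambda_\alpha^{2l}\,\|e^{-uh}(e\otimes\eta_\alpha)\|^2
\le Cu^{-d-l}.\label{eq:HS}
\end{equation}

To pass to the trace norm, insert $(1+u\Lambda^2)^{-d}$ and its inverse. The
eigenvalue count gives $\|(1+u\Lambda^2)^{-d}\|_2\le Cu^{-d/2}$, and hence
\[
\big\|(\langle e|\otimes\Lambda^r)e^{-uh}\big\|_1
\le Cu^{-d/2}\,
\big\|(\langle e|\otimes(1+u\Lambda^2)^d\Lambda^r)e^{-uh}\big\|_2
\le Cu^{-d-r/2}.
\]
The operator $Q(R)e^{-vR^2}\Lambda^{-r}$ is bounded uniformly in $v$. The
singular value decomposition of $f$ then gives \eqref{eq:key} for $u\ge v$. For
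$v\ge u$ it suffices to use $\|e^{-uh}\|\le1$ and
$\|Q(R)e^{-vR^2}\|_1\le Cv^{-d-r/2}$. This completes the proof of
\eqref{eq:key}.

\section{The one-loop effective action to all orders.}

Given a background $\cA$ and a fluctuation $a$, let $h_s$ be the operator
\eqref{eq:h} built from $\cA+sa$. We regularise the difference of the effective
actions at $\cA+a$ and $\cA$ by a cut-off on the total proper time:
\begin{equation}
\Gamma_\epsilon(\cA+a|\cA)=-\int_{(1+\Omega^2)\epsilon}^\infty
\frac{d\tau}{\tau}\,e^{-\tau\bar m^2}I(\tau),\qquad
I(\tau)=\Tr\big(e^{-\tau h_1}-e^{-\tau h_0}\big).\label{eq:Geps}
\end{equation}
For a noncommutative polynomial $w$ in the covariant coordinates we write
\begin{equation}
\langle w\rangle=\int d^Dx\,\big(w(\cA+a)-w(\cA)\big),\qquad
\delta w=\int d^Dx\,\frac{d}{ds}w(\cA+sa)\Big|_{s=0}.
\end{equation}
Every monomial in these integrands contains a factor $a_\mu$, so both integrals
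converge. By \eqref{eq:trace} they vanish on commutators, and they also vanish
on constants. Equality modulo commutators and constants is denoted by $\simeq$.
All these quantities are invariant under simultaneous gauge transformations of
$\cA$ and $\cA+a$.

\subsection{The tadpole in a background.}

The derivative of $h_s$ is
\begin{equation}
\dot h_s=\{a_\mu,\cA_\mu+sa_\mu\}\otimes1-2\rho\,a_\mu\otimes R_\mu ,
\label{eq:hdot}
\end{equation}
and $h_{s'}-h_s=(s'-s)\dot h_{(s+s')/2}$ on $\cS$. By \eqref{eq:lower} this
difference is bounded relative to $(1+h_s)^{1/2}$. The Friedrichs extensions
thus have a common domain, and Duhamel's formula applies:
\[
e^{-\tau h_{s'}}-e^{-\tau h_s}=-(s'-s)\int_0^\tau du\;
e^{-uh_{s'}}\,\dot h_{(s+s')/2}\,e^{-(\tau-u)h_s}.
\]
One of the times $u$, $\tau-u$ is at least $\tau/2$. By \eqref{eq:key}, or its
adjoint, the integrand is bounded in trace norm, uniformly in $u$ and for
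$s,s'$ in a bounded set. So the left-hand side is trace class and is locally
Lipschitz in $s'$ for the trace norm. Dividing by $s'-s$ and using dominated
convergence, we find
\begin{equation}
\frac{d}{ds}\Tr\big(e^{-\tau h_s}-e^{-\tau h_0}\big)=\cT(\tau;\cA+sa),\qquad
\cT(\tau;\cA)=-\tau\Tr\big(\dot h_0\,e^{-\tau h_0}\big).\label{eq:tad}
\end{equation}
In particular $I(\tau)=\int_0^1ds\,\cT(\tau;\cA+sa)$. By \eqref{eq:key} and the
semigroup property, $I(\tau)=O(\tau)$ at infinity, so that \eqref{eq:Geps}
converges. It remains to expand the tadpole $\cT$ in an arbitrary background.

\subsection{The sum over chord diagrams.}

Let $\Delta_N=\{0<s_1<\dots<s_N<1\}$. The terms of the Duhamel series of
$e^{-\tau h}$ around $R^2$ are the operators on $\cS$
\begin{equation}
E_N=(-\tau)^N\int_{\Delta_N}ds\;e^{-\tau s_1R^2}\,V\,e^{-\tau(s_2-s_1)R^2}
\cdots V\,e^{-\tau(1-s_N)R^2}.\label{eq:EN}
\end{equation}
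The covariant coordinates commute with the exponentials, and
\begin{equation}
e^{-uR^2}R_\mu=R_\mu(u)\,e^{-uR^2},\qquad R(u)=e^{2iuB}R.\label{eq:flow}
\end{equation}
The trace of $E_N$ over the second factor is therefore a thermal average of a
product of the $R_\mu(\tau s_i)$, given by Wick's theorem.

Put $z=-2i\tau B$, a matrix with real non-zero eigenvalues. By
\eqref{eq:flow}, the two-point function
$\mathcal G_{\mu\nu}(s)=Z^{-1}\tr(R_\mu R_\nu(\tau s)e^{-\tau R^2})$ obeys
$\mathcal G(s)=\mathcal G(0)e^{sz}$. Cyclicity of the trace gives
$\mathcal G_{\mu\nu}(1)=\mathcal G_{\nu\mu}(0)
=\mathcal G_{\mu\nu}(0)-iB_{\mu\nu}$. Hence
\begin{equation}
\mathcal G(s)=\frac{\beta(s)}{2\tau},\qquad
\beta(s)=\frac{z\,e^{sz}}{e^z-1}=\sum_{k\ge0}\mathrm{Ber}_k(s)\frac{z^k}{k!},
\label{eq:beta}
\end{equation}
where $\mathrm{Ber}_k$ are the Bernoulli polynomials and the series is the
Taylor series at $\tau=0$.

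A vertex $K\otimes1$ carries the weight $-\tau$. A pair of vertices
$\cA_\mu\otimes R_\mu$ joined by a contraction, or chord, carries
$2\rho^2\tau\beta$. The part of the partial trace of $\sum_NE_N$ that has
degree $2n$ in $\cA$ is thus $Z(\tau)\tau^nW_n(\tau)$, with
\begin{equation}
W_n(\tau)=\sum_{k=0}^n(-1)^{n-k}(2\rho^2)^k\sum_\pi\int_{\Delta_{n+k}}ds
\prod_{(i,j)\in\pi}\beta_{\mu_i\mu_j}(s_j-s_i)\;X_1X_2\cdots X_{n+k}.
\label{eq:W}
\end{equation}
Here $\pi$ runs over the sets of $k$ disjoint pairs $i<j$ in $\{1,\dots,n+k\}$.
The letter $X_i$ is $\cA_{\mu_i}$ if $i$ belongs to a pair, and $K$ otherwise.
The odd degrees vanish. We define polynomials $c_n$ by the identity of formal
power series
\begin{equation}
\zeta(\tau)\sum_{n\ge0}\tau^nW_n(\tau)=\sum_{n\ge0}\tau^nc_n.\label{eq:cn}
\end{equation}
By \eqref{eq:beta}, computing $c_n$ only requires integrals of polynomials over
simplices. It has degree at most $2n$ in $\cA$, and its part of degree $2n$ is
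$W_n(0)$. There are $(n+k)!/((n-k)!\,2^kk!)$ sets $\pi$, so that on commuting
numbers $y_\mu$
\begin{equation}
W_n(0)(y)=\frac{(-\sigma|y|^2)^n}{n!}.\label{eq:comm}
\end{equation}

The tadpole is expressed through the same polynomials. Indeed, differentiate
$E_N$ along $a$ and take the trace, which exists term by term because of the
factor $a_\mu$. Merging the first and the last time interval gives
\[
(-1)^N\int_{v_1+\dots+v_N=\tau}v_N\sum_{i=1}^N
\Tr\big(Ve^{-v_1R^2}\cdots\dot h_0\,e^{-v_iR^2}\cdots Ve^{-v_NR^2}\big).
\]
The sum over $i$ is invariant under cyclic permutations of the $v_j$. We may
therefore replace the factor $v_N$ by $\tau/N$, after which the $N$ terms have
equal integrals. The result is $-\tau\Tr(\dot h_0E_{N-1})$. This argument
respects the number of \emph{letters}, that is, of factors $\cA_\mu$ or
$a_\mu$. With \eqref{eq:Z}, the terms with $2n$ letters in
$-\tau\sum_N\Tr(\dot h_0E_N)$ therefore add up to
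\begin{equation}
(4\pi\tau)^{-d}\,\zeta(\tau)\,\tau^n\,\delta W_n(\tau),\label{eq:letters}
\end{equation}
and those with an odd number of letters vanish.

\subsection{The remainder.}

Fix an order $L\ge1$. For $\lambda\ge1$ we measure the background in the
region where $a$ is localised by
\begin{equation}
\|a\|_{\cA,\lambda}=\max\;\lambda^{-|w|-|w'|}\,
\|w(\cA)\,a_\mu\,w'(\cA)\|_1 .\label{eq:norm}
\end{equation}
The maximum is over $\mu$ and over the monomials $w,w'$ of total degree
$|w|+|w'|\le4L+3$. It is always finite.

For $\phi\in\cS$ the curve $u\mapsto e^{-uR^2}\phi$ is smooth in $\cS$, and $V$
is continuous on $\cS$. Consequently
\[
e^{-\tau h}\phi=e^{-\tau R^2}\phi
-\int_0^\tau du\,e^{-uh}Ve^{-(\tau-u)R^2}\phi ,
\]
and this identity can be iterated. We apply it $2L+1$ times to $\dot h_0\phi$
and take adjoints. Then $\dot h_0e^{-\tau h}$ is the sum of
$\sum_{N\le2L}\dot h_0E_N$ and a remainder. The latter is $\dot h_0E_{2L+1}$
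with $R^2$ replaced by $h$ in the last exponential.

Expand all the vertices, counting $\dot h_0$ as one of them. A term with $N$
vertices and $\ell$ letters contains $r=2N-\ell$ factors $R_\mu$. We move these
to the left by \eqref{eq:flow}, which produces coefficients that are bounded
for $\tau\le1$. The integrand becomes a finite sum of operators
\[
\big(w\,a_\mu w'\otimes Q(R)e^{-(\tau-u)R^2}\big)e^{-uh},\qquad
|w|+|w'|=\ell-1,\quad\deg Q=r,
\]
with $u=0$ except in the remainder. By \eqref{eq:key}, the contribution of this
term to $\cT$ is at most
\begin{equation}
C\,\tau^N\,\tau^{-d-r/2}\,\lambda^{\ell-1}\|a\|_{\cA,\lambda}
=C\,\tau^{-d}\lambda^{-1}(\lambda^2\tau)^{\ell/2}\,\|a\|_{\cA,\lambda}.
\label{eq:power}
\end{equation}
Every term of the remainder has $2L+2\le\ell\le4L+4$. All terms with
$\ell\le2L+1$ are therefore among the explicit ones, and they are given by
\eqref{eq:letters}. We bound the others by \eqref{eq:power}. Finally, we
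Taylor expand the coefficients of $\zeta(\tau)\tau^nW_n(\tau)$, $n\le L$, up to
order $\tau^L$, at the cost of $C\tau^{L+1}\lambda^{2n-1}\|a\|_{\cA,\lambda}$.
This proves that, \emph{for every background, every $\lambda\ge1$ and
$0<\tau\le\lambda^{-2}$,}
\begin{equation}
\Big|\cT(\tau;\cA)-\frac1{(4\pi\tau)^d}\sum_{n=1}^L\tau^n\,\delta c_n\Big|
\le C\,\tau^{L+1-d}\,\lambda^{2L+1}\,\|a\|_{\cA,\lambda}.\label{eq:uniform}
\end{equation}

Taking $\lambda=1$ and integrating along $\cA+sa$, we arrive at our first main
result. \emph{For every background, every fluctuation and every $L$, as
$\tau\to0$,}
\begin{equation}
I(\tau)=\frac1{(4\pi\tau)^d}\Big(\sum_{n=1}^L\tau^n\langle c_n\rangle
+O(\tau^{L+1})\Big),\label{eq:main}
\end{equation}
\emph{where the polynomials $c_n$, given by \eqref{eq:W} and \eqref{eq:cn}, do
not depend on the background.}

More can be said when the $\cA_\mu$ are bounded operators. In this paragraph
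the constants depend on $\cA$, $a$ and $\tau$. We have
$\|Ve^{-uR^2}\|\le C(1+u^{-1/2})$, so $\sum_NE_N$ converges in norm to
$e^{-\tau h}$. In terms of ladder operators, a product of $r$ factors $R_\mu$
maps a normalised oscillator state of level $n$ to a vector of norm at most
$C^r((n+r)!/n!)^{1/2}$. Since
$(n+r)!/n!\le r!\,\eta^{-r}(1+\eta)^{n+r}$ for every $\eta>0$, it follows that
\[
\|R_{\mu_1}\cdots R_{\mu_r}e^{-\tau R^2}\|_1\le C^{r+1}\sqrt{r!}\,.
\]
The trace norms of the terms of $\dot h_0E_N$ thus add up to at most
$C^{N+1}\sqrt{(N+1)!}/N!$. This is summable, uniformly along $\cA+sa$ for
$0\le s\le1$. The sum is $\dot h_0e^{-\tau h}$, as one sees by pairing it with
vectors of $\cS$, and it may be reordered by the number of letters. Hence,
\emph{for bounded covariant coordinates and every $\tau>0$,}
\begin{equation}
I(\tau)=\frac{\zeta(\tau)}{(4\pi\tau)^d}\sum_{n=1}^\infty\tau^n
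\langle W_n(\tau)\rangle ,\label{eq:exact}
\end{equation}
\emph{and the series converges absolutely.}

\subsection{The first three coefficients.}

At $\tau=0$ each chord is a Kronecker symbol and $\Delta_N$ has volume $1/N!$.
Thus $W_1(0)=-\sigma K$. Using
$\cF_{\mu\nu}\cF_{\mu\nu}\simeq2K^2-2\cA_\mu\cA_\nu\cA_\mu\cA_\nu$, we also get
\[
W_2(0)\simeq\frac{K^2}2-\rho^2K^2
+\frac{\rho^4}{6}\big(2K^2+\cA_\mu\cA_\nu\cA_\mu\cA_\nu\big)
\simeq\frac{\sigma^2}2K^2-\frac{\rho^4}{12}\cF_{\mu\nu}\cF_{\mu\nu}.
\]
In degree six there are five cyclic words,
\begin{gather*}
w_1=K^3,\qquad w_2=K\cA_\mu K\cA_\mu,\qquad w_3=K\cA_\mu\cA_\nu\cA_\mu\cA_\nu,\\
w_4=\cA_\mu\cA_\alpha\cA_\mu\cA_\nu\cA_\alpha\cA_\nu,\qquad
w_5=\cA_\mu\cA_\nu\cA_\alpha\cA_\mu\cA_\nu\cA_\alpha .
\end{gather*}
The $1$, $6$, $15$ and $15$ diagrams with $k=0,1,2,3$ chords give
\[
W_3(0)\simeq-\frac{w_1}6+\frac{\rho^2}{6}(2w_1+w_2)
-\frac{\rho^4}6(w_1+w_2+w_3)
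+\frac{\rho^6}{90}(2w_1+3w_2+6w_3+3w_4+w_5).
\]
This is converted to covariant form by expanding the commutators in
\begin{align*}
(D_\mu K)^2&\simeq2w_1-2w_2,&
(D_\mu\cF_{\mu\nu})^2&\simeq2w_1+2w_2-8w_3+4w_4,\\
K\cF_{\mu\nu}\cF_{\mu\nu}&\simeq2w_2-2w_3,&
i\cF_{\mu\nu}\cF_{\nu\alpha}\cF_{\alpha\mu}&\simeq-w_1+3w_3-3w_4+w_5 .
\end{align*}

It remains to collect the terms containing $B$. In $W_1$ the term of first
order in $z$ is a commutator, and the term of second order vanishes because
$\int_0^1(1-s)\mathrm{Ber}_2(s)\,ds=0$. For the term of first order in $W_2$ we
use
\[
\int_{\Delta_N}ds\;\mathrm{Ber}_1(s_j-s_i)
=\frac1{N!}\Big(\frac{j-i}{N+1}-\frac12\Big).
\]
Put $w_B=B_{\mu\nu}K\cA_\mu\cA_\nu=\frac i2KB_{\mu\nu}\cF_{\mu\nu}$. The
diagrams with one chord contribute
$(-2\rho^2)(-2i\tau)(-\frac2{24})w_B$. Among those with two chords, the chord
carrying $B$ has $j-i=1$ in three cases, each giving $w_B$, and $j-i=3$ in one
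case, giving $-w_B$. The two cases $j-i=2$ vanish by cyclicity. Their sum is
$4\rho^4(-2i\tau)\frac1{24}(-\frac9{10}-\frac1{10})w_B$. The total is
$-\frac i3\rho^2\sigma\tau w_B$. Finally
$\zeta(\tau)=1-\frac{\tau^2}{12}B_{\mu\nu}B_{\mu\nu}+O(\tau^4)$.

The constant $B$ drops out of the traces of $\cF^2$ and $\cF^3$, and we obtain
in every even dimension
\begin{subequations}\label{eq:c}
\begin{align}
c_1\simeq{}&-\sigma K,\\
c_2\simeq{}&\frac{\sigma^2}2K^2-\frac{\rho^4}{12}F_{\mu\nu}F_{\mu\nu},\\
c_3\simeq{}&-\frac{\sigma^3}6K^3-\frac{\sigma^2\rho^2}{12}(D_\mu K)^2
+\frac{\sigma\rho^4}{12}K\cF_{\mu\nu}\cF_{\mu\nu}
+\frac{\rho^6}{60}(D_\mu F_{\mu\nu})^2\nonumber\\
&+\frac{i\rho^6}{90}F_{\mu\nu}F_{\nu\alpha}F_{\alpha\mu}
+\frac{\sigma\rho^2}{6}KB_{\mu\nu}\cF_{\mu\nu}
+\frac{\sigma}{12}B_{\mu\nu}B_{\mu\nu}K .
\end{align}
\end{subequations}
The parts $W_n(0)$ agree with the classical flat-space coefficients \cite{Vas}
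for the constant matrix connection $\rho\cA_\mu$ and potential $\sigma K$. The
last two terms of $c_3$ come from the noncommutativity of the $R_\mu$.

\subsection{The finite part.}

By \eqref{eq:main}, the integral
\begin{equation}
\Gr(\cA+a|\cA)=-\int_0^\infty\frac{d\tau}\tau\,e^{-\tau\bar m^2}
\Big(I(\tau)-\frac1{(4\pi\tau)^d}\sum_{n=1}^d\tau^n\langle c_n\rangle\Big)
\label{eq:Gren}
\end{equation}
converges absolutely, and
\begin{equation}
\Gamma_\epsilon=-\frac1{(4\pi)^d}\sum_{n=1}^d\langle c_n\rangle
\int_{(1+\Omega^2)\epsilon}^\infty d\tau\,\tau^{n-d-1}e^{-\tau\bar m^2}
+\Gr+O(\epsilon).\label{eq:split}
\end{equation}
For $D=4$ this reads
\begin{equation}
\Gamma_\epsilon=\frac{\Omega^2\langle K\rangle}{4\pi^2(1+\Omega^2)^3}
\Big(\frac1\epsilon+m^2\ln\epsilon\Big)
+\frac{\ln\epsilon}{16\pi^2}
\Big\langle\frac{\sigma^2}2K^2-\frac{\rho^4}{12}F_{\mu\nu}F_{\mu\nu}\Big\rangle
+O(1).\label{eq:div4}
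\end{equation}
Since $F_{\mu\nu}F_{\mu\nu}+\{\cA_\mu,\cA_\nu\}^2\simeq4K^2$, the special case
$\cA=\frac12\widetilde x$ is the effective action of \cite{GWW}. Watson's lemma
applied to \eqref{eq:Gren} gives the complete large-mass expansion of the
finite part,
\begin{equation}
\Gr\sim-\frac1{(4\pi)^d}\sum_{n>d}\frac{(n-d-1)!}{\bar m^{2(n-d)}}\,
\langle c_n\rangle\qquad(m\to\infty).\label{eq:mass}
\end{equation}

We turn to strong fields at fixed mass, and assume $D\ge4$. Let
$\delta\Gr(\cA)$ be the derivative of $\Gr(\cA+sa|\cA)$ at $s=0$. By dominated
convergence it is given by \eqref{eq:Gren} with $I$ replaced by $\cT$ and
$\langle c_n\rangle$ by $\delta c_n$. Take $L=d$, fix $\lambda\ge1$ and split
the integral at $\tau=\lambda^{-2}$.

By \eqref{eq:uniform}, the region $\tau\le\lambda^{-2}$ contributes at most
$C\lambda^{D-1}\|a\|_{\cA,\lambda}$. For $\tau\ge\lambda^{-2}$,
\eqref{eq:hdot} and \eqref{eq:key} give
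\[
|\cT(\tau;\cA)|\le C\tau\lambda\,\min(\tau,1)^{-d}\,\|a\|_{\cA,\lambda}.
\]
Because $d\ge2$, this again contributes at most
$C\lambda^{D-1}\|a\|_{\cA,\lambda}$. So does each subtraction with $n<d$, as
$|\delta c_n|\le C\lambda^{2n-1}\|a\|_{\cA,\lambda}$. The subtraction with
$n=d$ contains
$\int_{\lambda^{-2}}^\infty e^{-\tau\bar m^2}d\tau/\tau=\ln\lambda^2+O(1)$.
We have thus shown that, for every background and every $\lambda\ge1$,
\begin{equation}
\Big|\delta\Gr(\cA)-\frac{\ln\lambda^2}{(4\pi)^d}\,\delta c_d\Big|
\le C\lambda^{D-1}\|a\|_{\cA,\lambda}.\label{eq:master}
\end{equation}

Now apply \eqref{eq:master} to the backgrounds $\cA+sa$ with
$0\le s\le\lambda$. The norms $\|a\|_{\cA+sa,\lambda}$ are bounded
independently of $s$ and $\lambda$. Integration over $s$ gives our second main
result. \emph{For $D\ge4$ and every background, as $\lambda\to\infty$,}
\begin{equation}
\Gr(\cA+\lambda a|\cA)=\frac{\lambda^D\ln\lambda^2}{(4\pi)^d}
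\int d^Dx\;W_d(0)(a)+O(\lambda^D),\label{eq:strong}
\end{equation}
\emph{uniformly for $a$ in bounded subsets of $\cS^D$.} This is a logarithm of
Coleman-Weinberg type \cite{CW}. Its coefficient depends neither on the
background nor on the mass.

\subsection{Stability and vacuum configurations.}

Let $D=4$. Put $K_a=a_\mu a_\mu$ and
$T_{\mu\nu}=\{a_\mu,a_\nu\}-\frac12\delta_{\mu\nu}K_a$. Under the integral one
has $[a_\mu,a_\nu]^2=\{a_\mu,a_\nu\}^2-4K_a^2=T_{\mu\nu}T_{\mu\nu}-3K_a^2$.
The coefficient in \eqref{eq:strong} is therefore
\begin{equation}
\int d^4x\;W_2(0)(a)=\frac{2\sigma^2-\rho^4}4\int d^4x\,K_a^2
+\frac{\rho^4}{12}\int d^4x\,T_{\mu\nu}T_{\mu\nu}.\label{eq:squares}
\end{equation}
Both integrals on the right are non-negative, and the first is positive for
$a\ne0$. The second vanishes for $a_\mu=\gamma_\mu$, by which we mean the
hermitian Dirac matrices placed in a $4\times4$ block of the Hermite basis of
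$\fh$. The condition $2\sigma^2>\rho^4$ means
$4\sqrt2\,\Omega^2>(1-\Omega^2)^2$, that is,
\begin{equation}
\Omega_c<\Omega<\Omega_c^{-1},\qquad
\Omega_c=\sqrt{1+\sqrt2}-2^{1/4}\approx0.365 .\label{eq:window}
\end{equation}

Take any action $S$ of the family \eqref{eq:class}, with coefficients of any
sign, and any background. Set
$\Phi(a)=S(\cA+a)-S(\cA)+\Gr(\cA+a|\cA)$, the difference being taken under the
integral. The contribution of $S$ to $\Phi(\lambda a)$ is $O(\lambda^4)$. By
\eqref{eq:strong} and \eqref{eq:squares} we have the following alternative.
\begin{itemize}
\item \emph{If \eqref{eq:window} holds, then on every finite-dimensional space
$E$ of fluctuations $\Phi(a)\ge c\,|a|^4\ln(1+|a|)-C$, with constants depending
on $E$, $\cA$ and $S$. In particular $\int_Eda\,e^{-\Phi(a)}$ converges.}
\item \emph{If $\Omega<\Omega_c$ or $\Omega>\Omega_c^{-1}$, then
$\Phi(\lambda\gamma)\to-\infty$ like $-\lambda^4\ln\lambda$, and
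$\int_Eda\,e^{-\Phi(a)}$ diverges for every such $E$ containing $\gamma$.}
\end{itemize}
For the last assertion, note that \eqref{eq:squares} stays negative on a
neighbourhood of $\gamma$ in $E$.

We finally consider vacua, for any $D\ge4$. Let $S$ be the integral of any
polynomial of degree at most $D$ in the covariant coordinates. We call $\cA$ a
one-loop vacuum if $\delta S+\delta\Gr(\cA)=0$ for all fluctuations. We claim
that \emph{if the $\cA_\mu(x)$ are smooth functions whose derivatives of all
positive orders are bounded, and $\cA$ is a one-loop vacuum, then the $\cA_\mu$
are bounded, both as functions and as operators.}

Suppose that $y_k=\cA(x_k)$ has length $\lambda_k\to\infty$ for some points
$x_k$. Choose a real $f\in\cS$ of integral one, and let
$a^k(x)=\lambda_k^{-1}y_k\,f(x-x_k)$. Translations are implemented by unitary
operators on $\fh$, so we may translate by $x_k$ when evaluating traces and
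trace norms. The background then becomes $y_k+r_k$, where $r_k(0)=0$ and all
derivatives of $r_k$ are bounded uniformly in $k$. By the continuity of the
Weyl calculus \cite[Ch.~4]{Zwo}, left and right $\star$-multiplications by the
$r_k$ are equicontinuous on $\cS$. Hence $\|a^k\|_{\cA,\lambda_k}=O(1)$ and
$\delta S=O(\lambda_k^{D-1})$. In $\delta c_d$, the terms containing some $r_k$
are $O(\lambda_k^{D-2})$, and the leading term is given by \eqref{eq:comm}.
From \eqref{eq:master} we conclude that
\[
\delta S+\delta\Gr(\cA)=\frac{D(-\sigma)^d}{(4\pi)^d\,d!}\,
\lambda_k^{D-1}\ln\lambda_k^2+O(\lambda_k^{D-1}),
\]
which is non-zero for large $k$. This contradiction shows that the functions
$\cA_\mu$ are bounded. The Calder\'on-Vaillancourt theorem \cite[Ch.~4]{Zwo},
according to which a symbol that is bounded with all its derivatives defines a
bounded operator, completes the proof.

\section{Discussion.}

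We have computed the heat expansion of the induced gauge theory to all orders,
with a remainder estimate valid in every background of the Moyal algebra. In
four dimensions, \eqref{eq:div4} shows that the divergences of the scalar loop
are absorbed by the family \eqref{eq:class} with the same counterterms around
all backgrounds. This includes every solution of the classical field equation
that lies in $\cM$. For bounded covariant coordinates, such as those of the
two-dimensional vacua retained in \cite{vac} for non-zero harmonic coupling,
\eqref{eq:exact} and \eqref{eq:Gren} determine the finite part exactly. The
proofs of \eqref{eq:main}, \eqref{eq:exact} and \eqref{eq:strong} are unchanged
for $U(N)$ fields, with $\fh\otimes\mathbb C^N$ as first factor and a matrix
trace under the integrals.

In \cite{GWW} the cut-off on the Schwinger parameters of the graph with two
propagators had to be changed by hand from $\epsilon$ to $\epsilon/4$, and a
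derivation of this rule was left open. It follows from the gauge invariant
regularisation \eqref{eq:Geps}. By \eqref{eq:Z} and \eqref{eq:beta}, the
quadratic divergence of this graph is proportional to
$\int dt_1dt_2\,(t_1+t_2)^{-3}$. The cut-off $t_1+t_2>\epsilon$ gives
$1/\epsilon$, whereas separate cut-offs $t_1,t_2>\epsilon_1$ give
$1/(4\epsilon_1)$. The two agree exactly when $\epsilon_1=\epsilon/4$.

The family \eqref{eq:class} is invariant under all orthogonal transformations
of the index of $\cA_\mu$. The coefficient $c_3$ shows that this symmetry is an
accident of the lowest orders. It contains the term
$K\,\Theta^{-1}_{\mu\nu}\cF_{\mu\nu}$, whose coefficient $\sigma\rho^2/6$
vanishes only at the self-dual point $\Omega=1$ and in the limit $\Omega\to0$
or $\infty$. In six dimensions this term is a logarithmic divergence. In four
dimensions it appears in the finite part at order $m^{-2}$.

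The threshold \eqref{eq:window} results from a competition between the two
terms of $c_2$. The Yang-Mills term drives the action down at strong fields, as
it does in scalar electrodynamics beyond the Landau scale. The potential $K^2$
generated by the harmonic term drives it up, and wins in a window around the
self-dual point. No finite renormalisation within \eqref{eq:class} moves the
ends of this window. The same logarithm explains why the finite part cannot
cancel the tadpole found in \cite{GWW}. Whatever the counterterms, neither
$A_\mu=0$ nor any potential that is bounded with all its derivatives is a
one-loop vacuum.

Several questions are left open. At $\Omega=\Omega_c^{\pm1}$ the leading term
of \eqref{eq:strong} vanishes along $\gamma$, and our argument does not decide
stability. Inside the window, the lower bound is not claimed to be uniform in
the space $E$. We have treated matter in the fundamental representation only,
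since \eqref{eq:key} uses the absence of a gauge field in the right
multiplications. Finally, the gauge field has remained external, so the
renormalisability conjecture of \cite{GWW} is not settled here. Our results
indicate that, in the presence of this matter, it should be examined for
$\Omega$ in the window \eqref{eq:window} and around bounded covariant
coordinates.

\end{document}
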